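# A computer-free proof of Razborov's bound for sparse halves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razborov proved that every triangle-free graph on $n$ vertices has a half spanning at most $\frac{27}{1024}n^2$ edges. His proof rests on a computer calculation over the 410 triangle-free graphs on eight vertices. We give a short, self-contained proof that can be checked by hand. It yields the slightly better bound $n^2/38$.

## 1. Introduction

A *half* of an $n$-vertex graph $G=(V,E)$ is a function $f:V\to[0,1]$ with $\sum_v f(v)=n/2$. Put
$$\beta(G)=\min_f\ \frac1{n^2}\sum_{xy\in E}f(x)f(y),$$
where the minimum is over all halves.

Erdős [2] conjectured that $\beta(G)\le 1/50$ for every triangle-free graph. Erdős, Faudree, Rousseau and Schelp [3] proved the bound $1/30$, Krivelevich [5] proved $1/36$, and Razborov [8] proved $27/1024$. To my knowledge, Razborov's is the best previous general bound, and no other proof of it has appeared. The conjecture is known under various density and degree conditions [4, 6, 8], most recently for minimum degree greater than $n/3$ [9].

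**Theorem.** *Every triangle-free graph $G$ on $n\ge1$ vertices satisfies*
$$\beta(G)<\frac1{38}<\frac{27}{1024}.$$

In particular, some $\lfloor n/2\rfloor$ vertices span fewer than $n^2/38$ edges. Indeed, the sum defining $\beta$ is concave under a transfer of weight between two vertices, so some optimal half has at most one fractional value.

**What is new.** Razborov combines Krivelevich's construction of a half from an edge with a lower bound on the number of 4-cycles. On the Clebsch graph that construction gives exactly $27/1024$, so the 4-cycle bound has to be sharp. Its proof uses four positive semidefinite matrices, of orders 110, 81, 67 and 46, checked by computer.

We add a second construction: take the common non-neighbourhood of two non-adjacent vertices and adjust its size. In the Clebsch graph this set has 8 vertices and 6 edges, which gives $24/1024$. The sharp 4-cycle bound is then unnecessary. In its place we use one identity involving six squares and twelve graphs on five vertices, verified in full in Section 4. No outside result is used.

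**Credit.** Lemma 1 is Krivelevich's argument, in the form given in [8]. The observation behind the greedy step in Lemma 2 also appears in [8]. Section 4 is a small instance of the flag algebra method [7], written as elementary double counting. Combining several local constructions in one such inequality follows the approach of Balogh, Clemen and Lidický [1] to maximum cuts.

### Notation

Throughout, $G$ is triangle-free. The *measure* of $X\subseteq V$ is $|X|/n$, and $d_v$ is the measure of the neighbourhood $N(v)$. Put
$$Q(f)=\frac2{n^2}\sum_{xy\in E}f(x)f(y),\qquad Q(X)=Q(1_X).$$
We must find a half with $Q(f)<1/19$.

For an edge $uv$, the sets $N(u)$ and $N(v)$ are disjoint and independent. Define
$$g=d_u+d_v,\qquad B=V\setminus(N(u)\cup N(v)),\qquad M=Q(V)-Q(V\setminus B).$$
Thus $B$ has measure $1-g$, and $M$ is $2/n^2$ times the number of edges meeting $B$. Given also a vertex $w\in B$, define
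$$R=V\setminus(N(u)\cup N(w)),\qquad s=\frac{|R|}{n},\qquad z=\frac{|N(w)\cap B|}{n}.$$

## 2. Two constructions of halves

In this section we assume that
$$Q(f)\ge \tfrac1{19}\quad\text{for every half } f. \tag{H}$$
Then every independent set has measure less than $1/2$.

**Lemma 1.** *Under* (H), *every edge $uv$ has $M\ge 4/19$.*

*Proof.* Let $p=(\frac12-d_u)/(1-g)$ and $q=(\frac12-d_v)/(1-g)$. Then $p,q>0$ and $p+q=1$. Both $f=1_{N(u)}+p1_B$ and $f'=1_{N(v)}+q1_B$ are halves.

In $qQ(f)+pQ(f')$, an edge with exactly one end in $B$ has weight $pq$. An edge inside $B$ has weight $qp^2+pq^2=pq$. All other edges have weight zero. Hence
$$\tfrac1{19}\le qQ(f)+pQ(f')=pqM\le M/4. \qquad\square$$

**Lemma 2.** *Under* (H), *every set $R\subseteq V$, of measure $s$, satisfies*
$$64\,Q(R)+(1-s)(22-72s)\ge-3.872.$$

*Proof.* Suppose first that $s\ge1/2$. Then $1_R/(2s)$ is a half, so $Q(R)\ge\frac4{19}s^2$. The left side is therefore at least
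$$\tfrac{1624}{19}s^2-94s+22\ \ge\ 22-\tfrac{19\cdot47^2}{1624}\ >\ -3.85.$$

Now suppose that $s<1/2$. We enlarge $R$ one vertex at a time. While the current set $T$ has measure $t<1/2$, its complement contains an edge. The ends of this edge have disjoint neighbourhoods, so one of them has at most $|T|/2$ neighbours in $T$. Add that vertex, giving it weight $1/2$ if this is the last step and $n$ is odd.

A step that raises the measure from $t$ to $t'$ raises $Q$ by at most $t(t'-t)\le(t'^2-t^2)/2$. We end with a half, so
$$\tfrac1{19}\le Q(R)+\tfrac18-\tfrac12s^2.$$
The left side in the lemma is therefore at least
$$104s^2-94s+\tfrac{330}{19}\ \ge\ \tfrac{330}{19}-\tfrac{47^2}{104}=-\tfrac{7651}{1976}\ >\ -3.872. \qquad\square$$

## 3. Proof of the theorem

Choose $u,v,w\in V$ independently and uniformly. Repetitions are allowed, and equal vertices count as non-adjacent. The triple has

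- *type 0* if none of its three pairs is adjacent;
- *type 1* if $uv$ is the only adjacent pair;
- *type 2* if $uv$ and $vw$ are the adjacent pairs.

Write
$$\langle F\rangle_i=\mathbb E\big[F\cdot1_{\text{type }i}\big],\qquad \langle F\rangle_e=\mathbb E\big[F\cdot 1_{uv\in E}\big].$$
Type 1 means that $uv$ is an edge and $w\in B$. So if $F$ depends only on $u$ and $v$, then
$$\langle F\rangle_1=\langle(1-g)F\rangle_e. \tag{1}$$

The following inequality is proved in Section 4.

**Lemma 3.** *In every triangle-free graph,*
$$25\langle M\rangle_e+\big\langle64Q(R)+(1-s)(22-72s)\big\rangle_1\ \le\ \tfrac32\langle g\rangle_e+\big\langle\tfrac{37}2g^2-g+42gz-164z^2\big\rangle_1. \tag{2}$$

*Proof of the theorem.* Suppose that (H) holds. Then $G$ has an edge, so $\langle1\rangle_e>0$. Apply Lemmas 1 and 2 to the left side of (2). On the right side, use
$$42gz-164z^2\le\tfrac{441}{164}g^2\le2.69g^2.$$
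Together with (1), this gives
$$\tfrac{100}{19}\langle1\rangle_e\le\langle P(g)\rangle_e,\qquad\text{where}\quad P(g)=\tfrac32g+(1-g)(3.872-g+21.19g^2). \tag{3}$$
On the other hand,
$$\begin{aligned}5.263-P(g)&=21.19g^3-22.19g^2+3.372g+1.391\\&=21.19\,g\,(g-0.61)^2+\big(3.6618g^2-4.512799g+1.391\big),\end{aligned}$$
where all decimals are exact. The last quadratic is positive, because
$$4.513^2<20.37<4\cdot3.6618\cdot1.391.$$
Hence $P(g)<5.263<100/19$ for all $g\ge0$, contradicting (3). $\square$

## 4. Proof of Lemma 3

For a triple $(u,v,w)$, let $n_j$ be the measure of the set of vertices adjacent to exactly $j$ of its three entries. We show that the right side of (2) minus the left side equals
$$\begin{aligned}\Sigma={}&\big\langle\tfrac43(n_1-3n_2+3n_3)^2+\tfrac{47}2(d_u-d_v)^2\big\rangle_0\\
&+\big\langle4(d_u+d_v-2d_w)^2+11(d_u-d_w)^2\big\rangle_1\\
&+\big\langle3(d_u-d_v)^2+\tfrac{111}2(d_u-d_w)^2\big\rangle_2,\end{aligned}$$
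which is nonnegative. Only the first square survives in a regular graph; the other five account for unequal degrees. To prove the identity, we express every term through subgraph counts on five vertices.

### Step 1. Products of cells

Let $x_i$ be the probability that five independent uniform vertices have exactly the adjacencies of one fixed labelled copy of the following graph. Here $P_k$ is the path on $k$ vertices, and $+$ denotes disjoint union.

| $x_1$ | $x_2$ | $x_3$ | $x_4$ | $x_5$ | $x_6$ |
|---|---|---|---|---|---|
| $P_3+2K_1$ | $2K_2+K_1$ | $K_{1,3}+K_1$ | $P_4+K_1$ | $P_3+K_2$ | $K_{1,4}$ |

| $x_7$ | $x_8$ | $x_9$ | $x_{10}$ | $x_{11}$ | $x_{12}$ |
|---|---|---|---|---|---|
| $K_{1,3}$ with one edge subdivided | $P_5$ | $C_4+K_1$ | $C_5$ | $C_4$ with a pendant edge | $K_{2,3}$ |

For a set $S$ of the letters $u,v,w$, the *cell* $V_S$ consists of the vertices adjacent to exactly those entries of the triple. Let $p_S$ be its measure.

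Then $\langle p_Sp_T\rangle_i$ is the probability that the triple has type $i$ and two further random vertices $y,y'$ lie in $V_S$ and $V_T$ respectively. This event fixes every adjacency except $yy'$. If $S\cap T\ne\emptyset$, triangle-freeness forbids that edge, and we get one term. Otherwise we get two terms, one without the edge and one with it.

The tables below list the values of $\langle p_Sp_T\rangle_i$. The other products we need follow by symmetry.

**Type 0** (symmetric in $u,v,w$):

| | $u$ | $v$ | $w$ | $uv$ | $uw$ | $vw$ | $uvw$ |
|---|---|---|---|---|---|---|---|
| $u$ | $x_1$ | $x_2+x_4$ | $x_2+x_4$ | $x_4$ | $x_4$ | $x_5+x_7$ | $x_7$ |
| $uv$ | $x_4$ | $x_4$ | $x_5+x_7$ | $x_9$ | $x_8$ | $x_8$ | $x_{11}$ |
| $uvw$ | $x_7$ | $x_7$ | $x_7$ | $x_{11}$ | $x_{11}$ | $x_{11}$ | $x_{12}$ |

**Type 1** (symmetric in $u,v$):

| | $\emptyset$ | $u$ | $v$ | $w$ | $uw$ | $vw$ |
|---|---|---|---|---|---|---|
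| $u$ | $x_1+x_4$ | $x_3$ | $x_4+x_9$ | $x_5+x_8$ | $x_7$ | $x_8+x_{11}$ |
| $w$ | $x_2+x_5$ | $x_5+x_8$ | $x_5+x_8$ | $x_5$ | $x_8$ | $x_8$ |
| $uw$ | $x_4+x_7$ | $x_7$ | $x_8+x_{11}$ | $x_8$ | $x_{11}$ | $x_{10}$ |

**Type 2** (symmetric in $u,w$):

| | $\emptyset$ | $v$ | $u$ | $w$ | $uw$ |
|---|---|---|---|---|---|
| $\emptyset$ | $x_1+x_5$ | $x_3+x_7$ | $x_4+x_8$ | $x_4+x_8$ | $x_9+x_{11}$ |
| $v$ | $x_3+x_7$ | $x_6$ | $x_7+x_{11}$ | $x_7+x_{11}$ | $x_{11}+x_{12}$ |
| $u$ | $x_4+x_8$ | $x_7+x_{11}$ | $x_7$ | $x_8+x_{10}$ | $x_{11}$ |
| $uw$ | $x_9+x_{11}$ | $x_{11}+x_{12}$ | $x_{11}$ | $x_{11}$ | $x_{12}$ |

In types 1 and 2, cells not shown as columns are empty by triangle-freeness.

### Step 2. The terms of the identity

In every type,
$$1=\sum_Sp_S,\qquad n_j=\sum_{|S|=j}p_S,\qquad d_u=\sum_{S\ni u}p_S,$$
and likewise for $d_v$ and $d_w$. In type 1,
$$s=p_\emptyset+p_v,\qquad z=p_w,\qquad g=p_u+p_v+p_{uw}+p_{vw}.$$
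So Step 1 directly evaluates all but three terms of the identity. Those three are evaluated as follows.

- Counting the edges that meet $B$ from an end $w\in B$ gives $\langle M\rangle_e=\langle p_w+2p_{uw}+2p_{vw}\rangle_1$. This is the sum of row $w$ plus four times the sum of row $uw$ in the type 1 table.
- In type 1, $R=V_\emptyset\cup V_v$ and $V_v$ is independent. Edges inside $V_\emptyset$ contribute $x_2$ to $\langle Q(R)\rangle_1$, and edges between the two cells contribute $2x_4$.
- We have $\frac12\langle g\rangle_e=\langle d_v\rangle_e=\langle1\rangle_2$. This is the sum of the type 2 table, with row $u$ counted twice.

### Step 3. Adding up

Each row below gives the coefficients of $x_1,\dots,x_{12}$ in one term. A dot means zero.

| weight | term | $x_1$ | $x_2$ | $x_3$ | $x_4$ | $x_5$ | $x_6$ | $x_7$ | $x_8$ | $x_9$ | $x_{10}$ | $x_{11}$ | $x_{12}$ |
|--:|---|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|
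| 25 | $\langle M\rangle_e$ | · | 1 | · | 4 | 4 | · | 8 | 12 | · | 4 | 8 | · |
| 64 | $\langle Q(R)\rangle_1$ | · | 1 | · | 2 | · | · | · | · | · | · | · | · |
| 22 | $\langle(1-s)^2\rangle_1$ | · | · | 1 | · | 3 | · | 2 | 8 | · | 2 | 4 | · |
| −50 | $\langle s(1-s)\rangle_1$ | 1 | 1 | · | 4 | 2 | · | 3 | 2 | 1 | · | 1 | · |
| 4 | $\frac13\langle(n_1-3n_2+3n_3)^2\rangle_0$ | 1 | 2 | · | −10 | −6 | · | · | 18 | 9 | · | −18 | 3 |
| 47 | $\frac12\langle(d_u-d_v)^2\rangle_0$ | 1 | −1 | · | 1 | −2 | · | −2 | −1 | 1 | · | · | · |
| 8 | $\frac12\langle(d_u+d_v-2d_w)^2\rangle_1$ | · | · | 1 | 1 | −2 | · | −2 | −2 | 1 | 1 | −1 | · |
| 11 | $\langle(d_u-d_w)^2\rangle_1$ | · | · | 1 | · | −1 | · | · | −2 | · | · | −1 | · |
| 3 | $\langle(d_u-d_v)^2\rangle_2$ | · | · | · | · | · | 1 | −1 | · | · | · | −2 | −1 |
| 111 | $\frac12\langle(d_u-d_w)^2\rangle_2$ | · | · | · | · | · | · | 1 | −1 | · | −1 | · | · |
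| −3 | $\frac12\langle g\rangle_e$ | 1 | · | 2 | 4 | 1 | 1 | 8 | 6 | 2 | 2 | 12 | 3 |
| 1 | $\langle g(1-g)\rangle_1$ | 2 | · | · | 4 | 2 | · | 2 | 4 | · | · | · | · |
| −35 | $\frac12\langle g^2\rangle_1$ | · | · | 1 | 1 | · | · | 2 | 2 | 1 | 1 | 3 | · |
| −42 | $\langle gz\rangle_1$ | · | · | · | · | 2 | · | · | 4 | · | · | · | · |
| 164 | $\langle z^2\rangle_1$ | · | · | · | · | 1 | · | · | · | · | · | · | · |

With the stated weights, the first four rows add up to the left side of (2). The next six add up to $\Sigma$, and the last five to minus the right side of (2).

The weighted sum of each of the twelve columns is zero. For example, column $x_1$ gives $-50+4+47-3+2=0$. Hence the left side of (2) plus $\Sigma$ equals the right side. Since $\Sigma\ge0$, Lemma 3 follows, and the proof of the theorem is complete. $\square$

## References

1. J. Balogh, F. C. Clemen and B. Lidický, *Max cuts in triangle-free graphs*, arXiv:2103.14179.
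2. P. Erdős, *Problems and results in graph theory and combinatorial analysis*, Proc. Fifth British Combinatorial Conference (1975), 169–192.
3. P. Erdős, R. J. Faudree, C. C. Rousseau and R. H. Schelp, *A local density condition for triangles*, Discrete Math. 127 (1994), 153–161.
4. P. Keevash and B. Sudakov, *Sparse halves in triangle-free graphs*, J. Combin. Theory Ser. B 96 (2006), 614–620.
5. M. Krivelevich, *On the edge distribution in triangle-free graphs*, J. Combin. Theory Ser. B 63 (1995), 245–260.
6. S. Norin and L. Yepremyan, *Sparse halves in dense triangle-free graphs*, arXiv:1311.5818.
7. A. A. Razborov, *Flag algebras*, J. Symbolic Logic 72 (2007), 1239–1282.
8. A. A. Razborov, *More about sparse halves in triangle-free graphs*, Sb. Math. 213 (2022), 109–128; arXiv:2104.09406.
9. *Sparse halves above one third*, arXiv:2612.17292 (2026).
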